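\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathfrak{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Delay-Throughput Tradeoff of Causal Linear Schemes in Single-Hop Fading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single-hop network of $n$ links with block Rayleigh fading and shadowing at a fixed signal-to-noise ratio. Threshold scheduling gives this network a throughput of order $\log n$. Interference alignment gives order $n$, with a delay exponential in $n^2$. We determine the tradeoff between these extremes, up to powers of $\log n$, for a class of causal linear schemes with global channel knowledge. A scheme has order $U$ if it combines at most $U$ packets in a slot, or remembers the channel phases for at most $U$ slots, or spends at most $U$ units of energy on any data direction. One of the three conditions suffices. Opportunistic scheduling, arbitrary retransmission policies, ergodic alignment and Cadambe--Jafar precoding all have order one. We prove that a scheme of order $U$ with a delay of $D$ slots has throughput
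$O\big(U\log^7 n+\sqrt{U\log D}\,\log^{7/2}n\big)$.
Ergodic alignment on a subnetwork matches the dependence on $D$. Consequently, for bounded order, polynomial delay allows only polylogarithmic throughput, and throughput $n^{\gamma}$ requires delay $\exp(n^{2\gamma+o(1)})$ for every $0<\gamma<1$. The main step is a bound on the number of dimensions that causal precoding can clear of interference, summed over all receivers.
\end{abstract}

\section{Introduction}

Fading lets a wireless network exchange delay for throughput. A transmitter can wait for a strong direct channel. It can also wait for a channel in which a repeated packet lets the receivers cancel their interference. How much throughput a given delay buys is a basic question about such networks.

Ebrahimi \emph{et al.} \cite{EMK} showed that link activation in a Rayleigh fading network of $n$ links has optimal throughput of order $\log n$. Abouei, Bayesteh and Khandani \cite{ABK} added shadowing, packet arrivals and finite buffers. They proved that a distributed on-off rule keeps a throughput of order $\log n$, with vanishing dropping probability, at a delay slightly above $n/\log^2 n$. In both works each packet is decoded from a single slot.

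Coding across slots changes the scaling law. Interference alignment achieves $n/2$ degrees of freedom \cite{CJ}, and throughput linear in $n$ at a fixed signal-to-noise ratio (SNR) \cite{OT,NGJV}. The known schemes need a delay at least exponential in $n^2$. Nazer \emph{et al.} \cite{NGJV} raised the problem of the optimal tradeoff between rate and delay. Schemes with shorter delay were given in \cite{KWG,JAP}. Working over a finite field, Johnson, Aldridge and Piechocki \cite{JAP} obtained a delay exponent quadratic in the sum rate by aligning only a subset of the links, and left the converse open as their Question~5.

The known converses address other regimes. Bresler and Tse \cite{BT} solved the linear problem for three users. For $n\ge4$, Li and \"Ozg\"ur \cite{LO} bounded the linear degrees of freedom over $D$ slots by $\frac n2(1-\frac1{11\sqrt D})$, and refined the gap to $n/2$ further. Their results allow noncausal precoders, but do not exclude $n/4$ degrees of freedom at polynomial delay. Sun and Luo \cite{SL} treated one data stream per user. Krishnasamy \emph{et al.} \cite{KNG} proved an $O(\log n)$ bound at finite SNR for phase alignment within one symbol.

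This paper gives a finite-SNR converse in the channel model of \cite{ABK}, with the correct dependence on the delay from polylogarithmic to linear throughput. The transmitters know the whole channel matrix causally, and send linear combinations of any number of packets. Each receiver processes all $D$ slots jointly, treating interference as correlated Gaussian noise. For schemes of bounded order (Definition~\ref{def:order}), the best throughput is
\[
\min\big\{n,\;1+\sqrt{\log D}\big\}
\]
up to powers of $\log n$. Thus the logarithmic law of \cite{EMK,ABK} cannot be improved beyond a power of $\log n$ at any quasi-polynomial delay, even with global channel knowledge. For polynomial throughput, the quadratic delay exponent of ergodic alignment is optimal up to logarithmic factors. The result concerns this class of schemes and is not a bound on Shannon capacity.

In the first part we study the interference covariance matrices. A precoder chosen after seeing the current channel can steer the interference at only a few receivers. This follows from a block version of the inequality of Bandeira and van Handel \cite{BvH}. A matrix potential accumulates this fact over the slots, provided that no data direction is used heavily. In the second part we remove the heavily used directions by giving the receivers side information, and convert eigenvalue counts into rates.

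Section~\ref{sec:model} describes the model. Section~\ref{sec:spec} analyzes the interference, and Section~\ref{sec:thr} bounds the throughput. Section~\ref{sec:trade} derives the tradeoff, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\textit{Notations:} Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the Schatten norm. Hermitian matrices are compared in the semidefinite order, and $X_+$ is the positive part of $X$. The standard basis of $\mathbb C^D$ is $e_1,\dots,e_D$. The constant $C$ may change from line to line, and depends only on the channel parameters $\alpha,\beta_{\min},\beta_{\max},N_0$. We assume $n\ge3$.

\section{Network Model and Problem Description}\label{sec:model}

\subsection{Network Model}
In slot $t$, receiver $i$ observes
\[
Y_i(t)=\sum_{j=1}^nH_{ij}(t)X_j(t)+\zeta_i(t),\qquad \zeta_i(t)\sim\mathcal{CN}(0,N_0).
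\]
The direct coefficients $H_{ii}(t)$ are $\mathcal{CN}(0,1)$. For $i\ne j$, the gain $|H_{ij}(t)|^2$ equals $\beta h$ with probability $\alpha\in(0,1]$, and is zero otherwise. Here $h$ is exponential with unit mean, and the shadowing factor $\beta$ is independent of $h$, with $0<\beta_{\min}\le\beta\le\beta_{\max}<\infty$. We write $H_{ij}(t)=|H_{ij}(t)|\theta_{ij}(t)$, where $\theta_{ij}(t)$ is uniform on the unit circle and independent of the gain. Coefficients and noises are independent across links and slots.

\subsection{Causal Linear Schemes}
Communication takes place in a frame of $D$ slots, and $D$ is called the \emph{delay}. Let $\F_0$ be the $\sigma$-field generated by all the gains and direct coefficients of the frame, together with any randomness independent of the channels, data and noise, such as packet arrival times. Let $\F_t$ add the cross phases of slots $1,\dots,t$. All transmitters know $\F_t$ in slot $t$. Revealing the future gains in this way only strengthens the converse.

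A packet is a Gaussian codeword that fills one slot. Transmitter $j$ has $d$ packets, where $d$ is arbitrary, represented in each channel use by an independent vector $w_j\sim\mathcal{CN}(0,\Id_d)$. A \emph{causal linear scheme} sends
\[
X_j(t)=v_j(t)^*w_j,\qquad |v_j(t)|\le1,
\]
where $v_j(t)\in\mathbb C^d$ is $\F_t$-measurable. Let $K_j$ be the $D\times D$ matrix with entries $v_j(s)^*v_j(t)$, and let $\Lambda_{ij}=\diag(H_{ij}(1),\dots,H_{ij}(D))$.

\begin{defi}[Throughput]
The rate of link $i$ is the mutual information between $w_i$ and the $D$ outputs of receiver $i$, given $\F_D$:
\[
\mathcal R_i=\log\frac{\det\big(N_0\Id+\sum_{j}\Lambda_{ij}K_j\Lambda_{ij}^*\big)}{\det\big(N_0\Id+\sum_{j\ne i}\Lambda_{ij}K_j\Lambda_{ij}^*\big)}.
\]
The throughput of the scheme is $\T=\frac1D\sum_i\E\,\mathcal R_i$.
\end{defi}

This definition credits a link with all the mutual information it collects, so an upper bound on $\T$ holds whatever dropping probability is tolerated. Since $\log\det(\Id+X)\le\tr X$ for $X\ge0$, we always have $\T\le n/N_0$.

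\begin{defi}[Order]\label{def:order}
Let $U\ge1$ be an integer. A causal linear scheme has order $U$ if \emph{at least one} of the following conditions holds.
\begin{itemize}
\item \emph{Reuse at most $U$:} $\sum_tv_j(t)v_j(t)^*\le U\Id$ for every $j$.
\item \emph{Mixing at most $U$:} every $v_j(t)$ has at most $U$ nonzero entries.
\item \emph{Memory at most $U$:} every $v_j(t)$ is determined by $\F_0$ and the phases of slots $t-U+1,\dots,t$.
\end{itemize}
\end{defi}

Mixing one allows any causal rule for scheduling, power control, phase rotation and retransmission, with unlimited buffers and repetitions. It includes the on-off rule of \cite{ABK}, ergodic alignment \cite{NGJV}, and the Gaussian analogues of the schemes in \cite{JAP}. Memory one allows any number of packets to be combined, with coefficients that are arbitrary functions of the current channel matrix. It includes the monomial precoders of \cite{CJ,OT}. Bounded reuse allows both dense combinations and unlimited memory.

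\subsection{Objectives}
Let $\T^\star(n,D,U)$ be the supremum of $\T$ over schemes of order $U$ and delay $D$.

\textbf{Part I: Interference.} Bound the total number of dimensions in which the receivers see unusually little interference.

\textbf{Part II: Throughput.} Deduce an upper bound on $\T^\star$ that does not depend on $d$.

\textbf{Part III: Tradeoff.} Match this bound, and find the delay needed for a given throughput.

\section{Spectrum of the Interference}\label{sec:spec}
All constants in this section are absolute.

\subsection{A Single Slot}
The first lemma is a block version of the inequality in \cite{BvH}. A version with scalar weights and random blocks appears in \cite{BD}. What matters here is that the dimension multiplies only the largest block norm.

\begin{lem}\label{lem:block}
Let $M_{ij}$ be fixed $D\times d$ matrices, where $i$ and $j$ each take at most $n$ values. Suppose that, for all $i$ and $j$,
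\[
\Big\|\sum_jM_{ij}M_{ij}^*\Big\|\le\sigma_1^2,\qquad
\Big\|\sum_iM_{ij}^*M_{ij}\Big\|\le\sigma_2^2,\qquad \|M_{ij}\|\le\sigma_*.
\]
Let $\theta_{ij}$ be independent uniform phases. For $x\ge0$, with probability at least $1-e^{-x}$,
\[
\big\|[\theta_{ij}M_{ij}]\big\|\le C\Big(\sigma_1+\sigma_2+\sigma_*\sqrt{1+\log(nD)+x}\Big).
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

The next lemma holds for all vectors $z$ at once. It therefore applies to a precoder chosen after the phases are seen.

\begin{lem}\label{lem:slot}
There is a constant $C_1\ge1$ with the following property. Let $0<c\le1$, and suppose that $\|\sum_jM_{ij}M_{ij}^*\|\le3$ and $\|M_{ij}\|^2\le2c$ for all $i,j$. Put $y_i(z)=\sum_j\theta_{ij}M_{ij}z_j$. Let $\xi$ be the least number in $[1,\infty)$ such that
\begin{align}
\sum_i|y_i(z)|^2&\le C_1\Big(\sum_{i,j}|M_{ij}z_j|^2+\xi\Big),\label{eq:slot1}\\
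\sum_{i\in\mathcal I}|y_i(z)|^2&\le C_1\big(c\,|\mathcal I|\log n+\xi\big)\label{eq:slot2}
\end{align}
for all $z$ with $\sum_j|z_j|^2\le1$ and all sets $\mathcal I$. Then, for $x\ge0$,
\[
\mathbb P\{\xi>1+c(\log(nD)+x)\}\le2e^{-x}.
\]
\end{lem}
\begin{IEEEproof}
Let $\xi_0=1+c(\log(nD)+x)$ and $L_j=\sum_iM_{ij}^*M_{ij}+\xi_0\Id$. The blocks $M_{ij}L_j^{-1/2}$ satisfy Lemma~\ref{lem:block} with $\sigma_1^2=3$, $\sigma_2^2=1$ and $\sigma_*^2=2c/\xi_0$. Their random block matrix thus has norm at most $C$, except with probability $e^{-x}$. Applying it to the vector $(L_j^{1/2}z_j)_j$ gives \eqref{eq:slot1} with $\xi_0$.

For \eqref{eq:slot2}, apply Lemma~\ref{lem:block} to the block rows in $\mathcal I$, with $\sigma_2^2=2c|\mathcal I|$ and with $x+2|\mathcal I|\log n$ in place of $x$. The failure probabilities sum to at most $e^{-x}\sum_{k\ge1}n^{-k}\le e^{-x}$.
\end{IEEEproof}

\subsection{A Whole Frame}
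Let $a_{ij}(t)=|a_{ij}(t)|\theta_{ij}(t)$, where the moduli are $\F_0$-measurable and at most one, and $a_{ii}(t)=0$. Let $z_j(t)\in\mathbb C^d$ be $\F_t$-measurable, with $\sum_j|z_j(t)|^2\le1$. These will be the normalized channels and precoders. Define the Hermitian $D\times D$ matrix $A_i$, with zero diagonal, by
\[
A_i(s,t)=\sum_ja_{ij}(s)\overline{a_{ij}(t)}\,z_j(s)^*z_j(t),\qquad s\ne t.
\]
It is the off-diagonal part of the interference covariance at receiver $i$. Alignment appears as negative eigenvalues of $A_i$. Heavy use of a data direction is measured by the \emph{excess}
\[
\mathcal E=\sum_j\tr\Big(\sum_tz_j(t)z_j(t)^*-c\,\Id\Big)_+.
\]

\begin{thm}\label{thm:spec}
There is a constant $c_0>0$ with the following property. Let $0<\tau\le1$, $\lambda=4\tau^{-1}\log n$ and $0<c\le c_0/(\lambda^2\log n)$. Let $m_i$ be the number of eigenvalues of $A_i$ below $-\tau$. Then there is a random variable $\Xi$ such that
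\begin{equation}\label{eq:count}
\sum_im_i\le C\Big(\lambda^2\,\Xi+\frac{n\mathcal E}{c}\Big)
\end{equation}
and
\begin{equation}\label{eq:mgf}
2c\log\E\big[e^{\Xi/(2c)}\,\big|\,\F_0\big]\le D\big(1+c\log(49nD)\big).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:spec}.
\end{IEEEproof}

Suppose the theorem is applied to each member of a fixed finite family $\mathcal G$ of arrays $(z_j(t))$. Bounding a maximum of exponentials by their sum, and using Jensen's inequality, gives
\begin{equation}\label{eq:max}
\E\big[\max_{\mathcal G}\Xi\,\big|\,\F_0\big]\le D\big(1+c\log(49nD)\big)+2c\log|\mathcal G|.
\end{equation}

\textit{Observation:} When $\mathcal E=0$, the $n$ receivers together obtain only $O(\lambda^2(1+c\log D))$ such eigenvalues per slot. Making $\mathcal E$ negligible will cost about $U/c$ in throughput. Balancing the two terms gives $\sqrt{U\log D}$.

\section{Throughput Analysis}\label{sec:thr}
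Since $\T\le n/N_0$, we may assume that $n$ exceeds a constant depending on the channel parameters. Set
\[
q=\frac\alpha e,\qquad r=\Big\lceil\frac{64\log n}q\Big\rceil,\qquad b=5\beta_{\max}\log n,\qquad
\eta=\min\Big\{\frac12,\frac{q\beta_{\min}}8\Big\}.
\]
We use Theorem~\ref{thm:spec} with $\tau=\eta/(2b)$. Then $\lambda=\Theta(\log^2n)$, and the largest permitted value of $c$ is $c_*=\Theta(\log^{-5}n)$.

\subsection{Received Interference Power}
Call slot $t$ \emph{regular} if two conditions hold. First, all its cross gains are at most $b$. Second, for any two sets $\mathcal I,\mathcal J$ of $r$ links, at least $qr^2/4$ pairs $(i,j)\in\mathcal I\times\mathcal J$ with $i\ne j$ have $|H_{ij}(t)|^2\ge\beta_{\min}$. Regularity is determined by $\F_0$.

\begin{lem}\label{lem:reg}
A slot is regular with probability at least $1-2n^{-2}$. In a regular slot, for any $\nu\ge r$ and any $p\in[0,1]^n$, fewer than $r$ receivers $i$ satisfy
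\begin{equation}\label{eq:weak}
\nu+\sum_{j\ne i}|H_{ij}(t)|^2p_j<\eta\Big(\nu+\sum_jp_j\Big).
\end{equation}
\end{lem}
\begin{IEEEproof}
The first condition fails with probability at most $n^{-3}$. Each cross gain is at least $\beta_{\min}$ with probability at least $q$. For fixed $\mathcal I,\mathcal J$, the Chernoff bound therefore gives failure probability at most $e^{-qr^2/16}\le n^{-4r}$. There are at most $n^{2r}$ choices of the two sets.

Let $s=\sum_jp_j$. If $s\le\nu$, then \eqref{eq:weak} is impossible. If $s>\nu$, the vector $rp/s$ lies in $[0,1]^n$ and has sum $r$, so it is a convex combination of indicators of $r$-sets. Every set of $r$ receivers hence contains one with
$\sum_{j\ne i}|H_{ij}(t)|^2p_j\ge q\beta_{\min}s/4\ge\eta(\nu+s)$.
\end{IEEEproof}

\subsection{From Eigenvalues to Rates}
Fix $\nu\ge\max\{r,N_0\}$ and $c\le c_*$. Let $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ be matrices with $0<\Gamma_j\le\Id$ that do not depend on the cross phases. Define
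\begin{equation}\label{eq:norm}
\delta(t)=\nu+\sum_jv_j(t)^*\Gamma_jv_j(t),\qquad z_j(t)=\frac{\Gamma_j^{1/2}v_j(t)}{\sqrt{\delta(t)}}.
\end{equation}
For $i\ne j$, let $a_{ij}(t)=H_{ij}(t)/\sqrt b$ in regular slots, and $a_{ij}(t)=0$ in the others. Theorem~\ref{thm:spec} applies to these arrays. Denote its random variable and the excess by $\Xi^\Gamma$ and $\mathcal E^\Gamma$.

\begin{lem}\label{lem:rate}
There is an $\F_0$-measurable variable $\Omega$, the same for all $\Gamma$, with $\E\,\Omega\le C\nu D\log n$, such that
\begin{equation}\label{eq:rate}
\sum_i\mathcal R_i\le-\sum_j\log\det\Gamma_j+C\,\Xi^\Gamma\log^5n+\frac{Cn\log n}c\,\mathcal E^\Gamma+\Omega.
\end{equation}
\end{lem}
\begin{IEEEproof}
Condition on $\F_D$. Write $w_j=w_j'+w_j''$, with independent Gaussian parts of covariances $\Id-\Gamma_j$ and $\Gamma_j$, and reveal every $w_j'$ to every receiver. The mutual information between $w_i$ and $w_i'$ is $-\log\det\Gamma_i$. The chain rule gives
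\[
\mathcal R_i\le-\log\det\Gamma_i+\log\det(\Id+\Sigma_i^{-1}\Phi_i).
\]
Here $\Phi_i$ is the covariance of the remaining desired signal, and $\Sigma_i$ is that of the remaining interference plus noise, after output $t$ is divided by $\sqrt{\delta(t)}$.

Raising the noise power from $N_0$ to $\nu$ increases $\Sigma_i$ by a factor of at most $\nu/N_0$. Put $p_j(t)=v_j(t)^*\Gamma_jv_j(t)$. For $u$ supported on regular slots, it follows that
\[
\frac\nu{N_0}u^*\Sigma_iu\ge\sum_t|u_t|^2\,\frac{\nu+\sum_{j\ne i}|H_{ij}(t)|^2p_j(t)}{\delta(t)}+b\,u^*A_iu.
\]
Require also that $u$ vanish on the slots where \eqref{eq:weak} holds for $i$, and that it be orthogonal to the eigenvectors of $A_i$ with eigenvalue below $-\tau$. The right side is then at least $\eta|u|^2/2$. These conditions define a subspace of some codimension $\ell_i$. If $D'$ is the number of irregular slots, Lemma~\ref{lem:reg} gives
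\[
\sum_i\ell_i\le\sum_im_i+rD+nD'.
\]

Let $\mu_1\ge\dots\ge\mu_D\ge0$ be the eigenvalues of $\Sigma_i^{-1}\Phi_i$. By the min-max principle, $\mu_{\ell_i+k}$ is at most $2\nu/(N_0\eta)$ times the $k$th largest eigenvalue of $\Phi_i$. Hence
\[
\sum_{k>\ell_i}\log(1+\mu_k)\le\frac{2\nu}{N_0\eta}\sum_t|H_{ii}(t)|^2|z_i(t)|^2.
\]
For $k\le\ell_i$, use $\log(1+\mu_k)\le\log n+\mu_k/n$ and $\sum_k\mu_k\le\sum_t|H_{ii}(t)|^2/N_0$. Summing over $i$ and applying \eqref{eq:count} gives \eqref{eq:rate}, with
\[
\Omega=\frac{2\nu}{N_0\eta}\sum_t\max_i|H_{ii}(t)|^2+\frac1{nN_0}\sum_{i,t}|H_{ii}(t)|^2+(rD+nD')\log n.
\]
The bound on $\E\,\Omega$ follows from $\E\max_i|H_{ii}(t)|^2\le1+\log n$, $\E D'\le2D/n^2$ and $r\le\nu$.
\end{IEEEproof}

\subsection{The Upper Bound}
It remains to choose $\Gamma$ so that both the side information and the excess are small. This is the only step that uses the order of the scheme.

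\begin{thm}\label{thm:main}
For all $n\ge3$, $D\ge1$ and $U\ge1$, every causal linear scheme of order $U$ and delay $D$ satisfies
\[
\T\le C\Big(U\log^7n+\sqrt{U\log D}\,\log^{7/2}n\Big).
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\section{Delay-Throughput Tradeoff}\label{sec:trade}

\subsection{An Achievable Throughput}
The matching scheme is ergodic alignment \cite{NGJV}, run on a subset of the links as in \cite{JAP}. We include its short analysis for a finite frame.

\begin{lem}\label{lem:ach}
If $1\le k\le n$ and $\log D\ge Ck^2\log(2k)$, then $\T^\star(n,D,1)\ge k/C$.
\end{lem}
\begin{IEEEproof}
Activate $k$ links. Call a slot usable if their cross coefficients all have modulus at most $k\sqrt{\beta_{\max}}$. This has probability at least $1-k^2e^{-k^2}\ge1-1/e$. Quantize these coefficients on a square grid of side $k^{-1/2}$. The usable slots fall into at most $(2k^{3/2}\sqrt{\beta_{\max}}+2)^{2k^2}\le D/4$ classes.

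At an odd-numbered occurrence of a class, each active transmitter sends a new packet. At the next occurrence of that class, it repeats the packet. This rule is causal and has mixing one. The expected number of completed pairs is at least $\frac12(1-\frac1e-\frac14)D\ge D/6$.

For a pair of slots $(s,t)$, receiver $i$ forms $Y_i(s)-Y_i(t)$. The interference power is at most $2$, and the noise power is $2N_0$. The signal power $|H_{ii}(s)-H_{ii}(t)|^2$ exceeds $2$ with probability $1/e$, independently of the pairing. Different pairs use independent packets, so $\T\ge\frac k{6e}\log\big(1+\frac1{1+N_0}\big)$.
\end{IEEEproof}

\subsection{The Optimal Tradeoff}
\begin{thm}\label{thm:trade}
For all $n\ge3$, $D\ge1$ and $U\ge1$,
\[
\frac1C\min\Big\{n,\ \log n+\sqrt{\frac{\log D}{\log n}}\Big\}\le\T^\star(n,D,U)\le C\min\Big\{n,\ U\log^7n+\sqrt{U\log D}\,\log^{7/2}n\Big\}.
\]
In particular:

i) If $U$ and $\log D$ are bounded by powers of $\log n$, then so is $\T^\star$.

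ii) For $CU\log^7n\le T\le n/C$, the least delay $D(T)$ at which a scheme of order $U$ achieves throughput $T$ satisfies
\[
\frac{T^2}{CU\log^7n}\le\log D(T)\le CT^2\log T.
\]

iii) If $U=n^{o(1)}$ and $0<\gamma<1$ is fixed, then $D(n^\gamma)=\exp\big(n^{2\gamma+o(1)}\big)$.
\end{thm}
\begin{IEEEproof}
The upper bound combines Theorem~\ref{thm:main} with $\T\le n/N_0$. The on-off rule has order one and throughput $(1+o(1))\log n/(\alpha\E\beta)$ for every $D$ \cite{ABK}. Together with Lemma~\ref{lem:ach}, used with the largest admissible $k$, this gives the lower bound. Part i) is immediate. In part ii), the first term in Theorem~\ref{thm:main} is at most $T/2$, so the second is at least $T/2$. The other inequality is Lemma~\ref{lem:ach} with $k=\lceil CT\rceil$. Part iii) follows from ii).
\end{IEEEproof}

\textit{Remark 1:} The bound remains informative for large orders. A scheme with polynomial delay and throughput $n^\gamma$ must have reuse, mixing and memory all at least $n^{\gamma-o(1)}$.

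\section{Conclusion}\label{sec:concl}
For causal linear schemes of bounded order, the best throughput of a single-hop fading network with delay $D$ is $\min\{n,1+\sqrt{\log D}\}$ up to powers of $\log n$. Distributed threshold scheduling is within such a factor of optimal at every quasi-polynomial delay. Ergodic alignment on a subnetwork is within such a factor at all larger delays.

We have not proved a converse for arbitrary codes. The theorem does not cover lattice codes, decoding of interference, asymmetric complex signaling, precoding across the channel uses within a slot, or advance knowledge of the cross phases. It also gives nothing when reuse, mixing and memory are all of order $n$, as can happen in retrospective alignment \cite{MJS} over long blocks. Theorem~\ref{thm:spec} and Lemma~\ref{lem:rate} still hold in that case, but the appropriate $\Gamma$ depends on the phases, and we cannot confine it to a small family. The powers of $\log n$ have not been optimized.

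\appendices

\section{Proof of Lemma \ref{lem:block}}\label{app:block}
We compare moments with those of a small Wishart matrix through the Wick formula, as is done for scalar entries in \cite{BrvH}. Bounding each pairing by row and column norms is an idea from Buchholz's proof of the noncommutative Khintchine inequality \cite{Bu}. We may assume $\sigma_1,\sigma_2,\sigma_*>0$.

Let $X=[\theta_{ij}M_{ij}]$ and $G=[g_{ij}M_{ij}]$, where the $g_{ij}=|g_{ij}|\theta_{ij}$ are independent $\mathcal{CN}(0,1)$ variables. Since $X=\frac2{\sqrt\pi}\E[G\,|\,\theta]$, Jensen's inequality gives $\E\tr(XX^*)^p\le(4/\pi)^p\,\E\tr(GG^*)^p$. By the Wick formula,
\begin{equation}\label{eq:wick}
\E\tr(GG^*)^p=\sum_{\rho\in S_p}\ \sum\ \tr\big(M_{i_1j_1}M_{i_2j_1}^*\cdots M_{i_pj_p}M_{i_1j_p}^*\big).
\end{equation}
The inner sum is over indices with $(i_a,j_a)=(i_{\rho(a)+1},j_{\rho(a)})$ for all $a$, where $i_{p+1}=i_1$.

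Fix $\rho$. Its constraints merge the row indices into $k$ classes and the column indices into $l$ classes. Call these classes vertices, and call the class of $i_1$ the root. The inner sum runs over all labelings of the vertices, with no requirement that labels be distinct. The $2p$ factors trace a closed walk from the root. Each step is paired with another that joins the same two vertices in the opposite direction.

Fix the label of the root. For any other vertex, say that the first step into it \emph{opens} it, and that the last step out of it \emph{closes} it. No step both opens a vertex and closes one. Indeed, the partner of an opening step comes later, and returns to the vertex just left.

Multiply a row vector by the factors from left to right. At each stage keep one vector for every labeling of the open vertices, and sum over the label of a vertex when it closes. Give these collections the direct-sum Euclidean norm. Each step is then a linear map, block diagonal in the labels that it neither opens nor closes. There are three cases.
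\begin{itemize}
\item Opening a column vertex has blocks $u\mapsto(uM_{ij})_j$, and closing one has the adjoint blocks. The norm is at most $\sigma_1$.
\item Opening a row vertex has blocks $u\mapsto(uM_{ij}^*)_i$, and closing one has the adjoint blocks. The norm is at most $\sigma_2$.
\item Any other step multiplies each vector by one block, and has norm at most $\sigma_*$.
\end{itemize}
Put $a=\lceil\sigma_2^2/\sigma_*^2\rceil$ and $a'=\lceil\sigma_1^2/\sigma_*^2\rceil$. After taking the trace and summing over the root label, the inner sum in \eqref{eq:wick} has modulus at most
\[
nD\,\sigma_2^{2(k-1)}\sigma_1^{2l}\sigma_*^{2(p-k+1-l)}\le nD\,\sigma_*^{2p}\,a^{k-1}(a')^l.
\]
Let $W$ be an $a\times a'$ matrix with independent $\mathcal{CN}(0,1)$ entries. The same Wick formula gives $\sum_\rho a^k(a')^l=\E\tr(WW^*)^p\le a\,\E\|W\|^{2p}$. The standard Gaussian norm bound $(\E\|W\|^{2p})^{1/(2p)}\le C(\sqrt a+\sqrt{a'}+\sqrt p)$ now yields
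\[
\E\|X\|^{2p}\le nD\,\big(C(\sigma_1+\sigma_2+\sigma_*\sqrt p)\big)^{2p}.
\]
Markov's inequality with $p=\lceil\log(nD)+x\rceil$ completes the proof.

\section{Proof of Theorem \ref{thm:spec}}\label{app:spec}
We use the Golden--Thompson inequality $\tr e^{B+X}\le\tr(e^Be^X)$ in the manner of Ahlswede and Winter \cite{AW}. We also use the theorem of Macaev and Gohberg--Krein \cite[Ch.~III]{GK} that triangular truncation has norm at most $Cp$ on the Schatten class, for $2\le p<\infty$. We need it in the following form. If $P_t$ are increasing orthogonal projections and $E_t$ are mutually orthogonal projections, then
\begin{equation}\label{eq:tri}
\Big\|\sum_tP_tXE_t\Big\|_p\le Cp\,\|X\|_p.
\end{equation}
To obtain this form, view $X$ as a corner of an operator on the direct sum of its target and its domain. Order a basis according to the ranges of $P_1,E_1,P_2-P_1,E_2,\dots$, and take the upper triangular part.

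Put $\kappa=4C_1\lambda^2$. For small enough $c_0$ we have $\kappa c\le1/12$ and $C_1c\lambda^2\log n\le1/2$. The construction below is made for each receiver $i$. We display the index $i$ only when summing over receivers.

Let $Z_j$ be the $D\times d$ matrix with rows $z_j(t)^*$. Put
\[
R_j=\diag(a_{ij}(1),\dots,a_{ij}(D))\,Z_j,\qquad R=[R_1\ \cdots\ R_n].
\]
The rows of $R$ have norm at most one, and $A$ is the off-diagonal part of $RR^*$. From now on, $P_t$ is the projection onto the first $t$ coordinates of $\mathbb C^D$, with $P_0=0$.

\textbf{Step 1: Deleting directions.}
We select orthonormal vectors, called deleted. Those deleted by time $t$ lie in the range of $P_t$. Let $\Pi_t$ project onto their span, and put $Q_t=P_t-\Pi_t$. We maintain
\begin{equation}\label{eq:inv}
\|Q_tR\|^2\le3,\qquad\|Q_tR_j\|^2\le2c\quad\text{for all }j.
\end{equation}
At time $t$, compute
\[
\hat y_t=Q_{t-1}RR^*e_t=\sum_j\overline{a_{ij}(t)}\,Q_{t-1}R_jz_j(t).
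\]
If $|\hat y_t|>1/\lambda$, delete $e_t$ (type 1) and set $y_t=0$. Otherwise set $y_t=\hat y_t$, and consider unit vectors $u$ in the range of $P_t$ that are orthogonal to all deleted vectors. Delete such vectors one at a time, as long as one satisfies $|u^*R_j|^2>2c$ for some $j$ (type 2), or $|u^*R|^2>3$ (type 3). Choices are made by a fixed measurable rule. Then \eqref{eq:inv} holds, and $Q_t$ and $Q_tR$ are $\F_t$-measurable.

Let $k=k^{(1)}+k^{(2)}+k^{(3)}$ count the deletions by type. A vector deleted at time $t$ lies in the range of $Q_{t-1}+e_te_t^*$, so it has $|u^*R|^2\le4$. Therefore
\begin{equation}\label{eq:del}
\|\Pi_DR\|_2^2\le4k.
\end{equation}
The type 2 vectors for a given $j$ are orthonormal, and satisfy $u^*(R_jR_j^*-c\Id)u>c$. The singular values of $R_j$ are at most those of $Z_j$. Hence $k^{(2)}\le\mathcal E/c$.

Define $\tilde A=\sum_t(y_te_t^*+e_ty_t^*)$. We claim that
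\begin{equation}\label{eq:agree}
u^*\tilde Au=u^*Au\quad\text{if $u$ is of type 3 or lies in the range of $Q_D$.}
\end{equation}
The matrix $A$ has the same expression as $\tilde A$, with $P_{t-1}RR^*e_t$ in place of $y_t$. Suppose that $u_t\ne0$. Then $e_t$ is not of type 1, and $u$ was not deleted before time $t$, so $\Pi_{t-1}u=0$. Thus $u^*y_t=u^*P_{t-1}RR^*e_t$, which proves \eqref{eq:agree}.

\textbf{Step 2: A matrix potential.}
Put
\[
V_t=\sum_j\big(Q_{t-1}R_jz_j(t)\big)\big(Q_{t-1}R_jz_j(t)\big)^*.
\]
By \eqref{eq:inv}, $\|V_t\|\le2c$. For each sign $\epsilon=\pm1$, start from $B_0=-(\log n)\Id$ and define
\[
X_t=\epsilon\lambda(y_te_t^*+e_ty_t^*)-\kappa V_t,\qquad
O_t=(B_{t-1}+X_t)_+,\qquad B_t=B_{t-1}+X_t-O_t.
\]
Thus $B_t\le0$, and $O_t$ is the overflow removed at time $t$. With $O^\epsilon=\sum_tO_t$, the inequality $B_D\le0$ reads
\begin{equation}\label{eq:order}
\epsilon\lambda\tilde A\le(\log n)\Id+\kappa\sum_tV_t+O^\epsilon.
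\end{equation}

Let $G_t=e^{B_{t-1}}$. It is $\F_{t-1}$-measurable, and $0\le G_t\le\Id$. The earlier increments involve only the first $t-1$ coordinates, so $G_te_t=e_t/n$. Applying $1+x\le e^x$ to the positive eigenvalues of $B_{t-1}+X_t$, and then the Golden--Thompson inequality, gives
\[
\tr e^{B_t}+\tr O_t\le\tr e^{B_{t-1}+X_t}\le\tr(G_te^{X_t}).
\]
Since $y_t\perp e_t$ and $\lambda|y_t|\le1$, we have $\|X_t\|\le7/6$, and so $e^{X_t}\le\Id+X_t+X_t^2$. Moreover,
\[
\tr(G_tX_t)=-\kappa\tr(G_tV_t),\qquad
X_t^2\le2\lambda^2\big(y_ty_t^*+|y_t|^2e_te_t^*\big)+\tfrac\kappa2V_t.
\]
It follows that
\begin{equation}\label{eq:drift}
\tr e^{B_t}-\tr e^{B_{t-1}}+\tr O_t\le2\lambda^2\,\hat y_t^*G_t\hat y_t-\frac\kappa2\tr(G_tV_t)+\frac2n.
\end{equation}

\textbf{Step 3: Summing over receivers.}
Condition on $\F_{t-1}$. We apply Lemma~\ref{lem:slot} three times with the phases $\overline{\theta_{ij}(t)}$. The blocks of receiver $i$ are $|a_{ij}(t)|G_t^{1/2}Q_{t-1}R_j$, once for each sign $\epsilon$, and then $|a_{ij}(t)|Q_{t-1}R_j$. They are $\F_{t-1}$-measurable, and satisfy the hypotheses by \eqref{eq:inv}. Let $\xi_t$ be the largest of the three resulting variables, and let $\Xi=\sum_t\xi_t\ge D$.

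The variable $\chi_t=(\xi_t-1)/c-\log(nD)$ satisfies $\mathbb P\{\chi_t>x\,|\,\F_{t-1}\}\le6e^{-x}$ for $x\ge0$. Hence $\E[e^{\chi_t/2}\,|\,\F_{t-1}]\le7$. Iterating over $t$ proves \eqref{eq:mgf}.

Inequality \eqref{eq:slot1}, at $z=(z_j(t))_j$, gives
\[
\sum_i\hat y_{i,t}^*G_{i,t}\hat y_{i,t}\le C_1\Big(\sum_i\tr(G_{i,t}V_{i,t})+\xi_t\Big).
\]
Sum \eqref{eq:drift} over $i$ and $t$. The terms containing $V_{i,t}$ cancel by the choice of $\kappa$. Since $\sum_i\tr e^{B_{i,0}}=D$, we obtain
\begin{equation}\label{eq:over}
\sum_i\tr O_i^\epsilon\le3D+2C_1\lambda^2\Xi\le C\lambda^2\Xi.
\end{equation}
Let $\mathcal I$ be the set of receivers with a type 1 deletion at time $t$. By \eqref{eq:slot2}, $|\mathcal I|/\lambda^2\le C_1(c|\mathcal I|\log n+\xi_t)$, and so $|\mathcal I|\le2C_1\lambda^2\xi_t$. Thus
\begin{equation}\label{eq:type1}
\sum_ik_i^{(1)}\le2C_1\lambda^2\Xi.
\end{equation}

\textbf{Step 4: Bounding $\sum_tV_t$.}
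We have $\sum_tV_t=WW^*$, where $W$ is the $D\times nD$ matrix whose column $(j,t)$ is $Q_{t-1}R_jz_j(t)$. Write $Z_j=Z_j'+Z_j''$, where $Z_j'$ is obtained by capping the singular values of $Z_j$ at $\sqrt c$. Then $\sum_j\|Z_j''\|_2^2\le\mathcal E$. This step is deterministic, so the decomposition need not be causal.

Let $\mathcal Z$ be block diagonal with blocks $(Z_j')^*$, and let $E_t$ project onto the coordinates $(j,t)$, $1\le j\le n$. Define $\mathcal L(X)=\sum_tQ_{t-1}XE_t$. This map does not increase $\|\cdot\|_2$. Since $Q_t=P_t-\Pi_t$ and both sequences increase, \eqref{eq:tri} gives $\|\mathcal L(X)\|_p\le Cp\|X\|_p$. Decompose
\[
W=W_1+W_2+W_3,\qquad W_1=\mathcal L(Q_DR\mathcal Z),\qquad W_2=\mathcal L(\Pi_DR\mathcal Z),
\]
so that column $(j,t)$ of $W_3$ is $Q_{t-1}R_j(Z_j'')^*e_t$. By \eqref{eq:inv} and \eqref{eq:del},
\[
\|W_1\|_p\le Cp\sqrt c\,D^{1/p},\qquad\|W_2\|_2^2\le4ck,\qquad\|W_3\|_2^2\le2c\,\mathcal E.
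\]
Take $p=2+\log n$ and $s_0=eCp\sqrt c$, with the constant $C$ of the last display. The singular values $s$ of $W_1$ satisfy
\[
\sum_{s>s_0}s^2\le s_0^{2-p}\|W_1\|_p^p\le s_0^2D/n.
\]
For small enough $c_0$ we have $3\kappa s_0^2\le\log n$. Since $WW^*\le3\sum_{a=1}^3W_aW_a^*$ and $\kappa c\le1/12$, it follows that
\begin{equation}\label{eq:comp}
\kappa\sum_tV_t\le(\log n)\Id+O',\qquad O'\ge0,\qquad\tr O'\le\frac{D\log n}n+k+\mathcal E.
\end{equation}

\textbf{Step 5: Counting eigenvalues.}
Put $F^\epsilon=(O^\epsilon+O')/(4\log n)\ge0$. As $\lambda\tau=4\log n$, inequalities \eqref{eq:order} and \eqref{eq:comp} give
\[
\epsilon\tilde A\le\frac\tau2\Id+\tau F^\epsilon,\qquad\tr F^\epsilon\le J+\frac k4,\qquad
J=\tr O^++\tr O^-+\frac Dn+\mathcal E.
\]
The diagonal of $RR^*$ is at most one, so a type 3 vector has $u^*Au>2$. By \eqref{eq:agree}, it has $u^*F^+u>1$. Hence $k^{(3)}\le J+k/4$, and therefore
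\[
k\le\tfrac43\big(k^{(1)}+\mathcal E/c+J\big).
\]
The span of the eigenvectors of $A$ with eigenvalue below $-\tau$ meets the range of $Q_D$ in dimension at least $m-k$. By \eqref{eq:agree}, every unit vector in this intersection has $u^*F^-u>1/2$. Thus $m-k\le2J+k/2$. Combining the two bounds gives $m\le C(k^{(1)}+\mathcal E/c+J)$. Summing over receivers, and using \eqref{eq:over} and \eqref{eq:type1}, proves \eqref{eq:count}.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
If $\log D>n^2$, the theorem follows from $\T\le n/N_0$. Assume $\log D\le n^2$. We show that, for $n^{-2}\le c\le c_*$,
\begin{equation}\label{eq:goal}
\T\le C\Big(\frac{U\log^2n}c+U\log^7n+c\log^5n\,\log D\Big).
\end{equation}
The theorem follows on taking $c=\min\{c_*,\,(U/(\log^3n\,\log D))^{1/2}\}$, with $c=c_*$ when $D=1$.

In each case below $\nu\ge1/c_*$, so $\nu\ge\max\{r,N_0\}$ for large $n$. With $\delta(t)$ as in \eqref{eq:norm}, define
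\[
\Psi(\Gamma)=-\sum_j\log\det\Gamma_j+\nu\sum_t\log\frac{\delta(t)}\nu.
\]
Both terms are nonnegative, and $\Psi(\Id)\le\nu D\log(1+n)$. Minimizing $\Psi$ spreads out the vectors $z_j(t)$, as in Forster's rescaling \cite{Fo}.

\textbf{Case 1: Reuse at most $U$.}
Take $\nu=U/c$ and $\Gamma=\Id$. Then $\sum_tz_j(t)z_j(t)^*\le(U/\nu)\Id$, so $\mathcal E^\Gamma=0$. Lemma~\ref{lem:rate} and \eqref{eq:max}, with $|\mathcal G|=1$, give \eqref{eq:goal}.

\textbf{Case 2: Mixing at most $U$.}
Number the packets of each transmitter in order of first use. This relabeling is causal and leaves $K_j$ unchanged, so we may take $d=UD$. Let $\nu=2U/c$. Consider diagonal matrices $\Gamma_j$ with entries $2^{-h_{jl}}$, where the $h_{jl}$ are nonnegative integers.

For each realization, let $\hat\Gamma$ minimize $\Psi$ among these matrices. Any candidate with $\Psi(\Gamma)\le\Psi(\Id)$ lies in the deterministic finite family
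\[
\mathcal G=\Big\{\Gamma:\sum_{j,l}h_{jl}\le L\Big\},\qquad L=\lceil\nu D\log_2(1+n)\rceil.
\]
Thus the minimizer exists and belongs to $\mathcal G$. Since $L\ge UD$,
\[
|\mathcal G|=\binom{nUD+L}L\le\big(e(n+1)\big)^L,\qquad\text{so}\qquad c\log|\mathcal G|\le CUD\log^2n.
\]
Let $z_{jl}(t)$ be entry $l$ of $z_j(t)$ for $\hat\Gamma$. Halving entry $l$ of $\hat\Gamma_j$ cannot decrease $\Psi$. Hence
\[
\log2+\nu\sum_t\log\big(1-\tfrac12|z_{jl}(t)|^2\big)\ge0,
\]
which implies $\sum_t|z_{jl}(t)|^2\le2/\nu$. A vector $z$ with at most $U$ nonzero entries satisfies $zz^*\le U\diag(|z_l|^2)$. Therefore $\sum_tz_j(t)z_j(t)^*\le c\,\Id$, and $\mathcal E^{\hat\Gamma}=0$.

Inequality \eqref{eq:rate} holds simultaneously for all members of $\mathcal G$. In particular,
\[
\sum_i\mathcal R_i\le\nu D\log(1+n)+C\log^5n\,\max_{\Gamma\in\mathcal G}\Xi^\Gamma+\Omega.
\]
Taking expectations and using \eqref{eq:max} gives \eqref{eq:goal}.

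\textbf{Case 3: Memory at most $U$.}
Let $K=4\log n$ and $\nu=UK/c$. Condition on $\F_0$, and write $\E_0$ for the conditional expectation. Choose $\Gamma$ to minimize $\E_0\Psi(\Gamma)$ over $0<\Gamma_j\le\Id$. The function is continuous with compact sublevel sets, so a minimizer exists. It does not depend on the cross phases, and $-\sum_j\log\det\Gamma_j\le\nu D\log(1+n)$.

For a unit vector $u$, replace $\Gamma_j$ by $\Gamma_j^{1/2}(\Id-suu^*)\Gamma_j^{1/2}$, where $s\ge0$ is small. The derivative at $s=0$ must be nonnegative, so $1-\nu\sum_t\E_0|u^*z_j(t)|^2\ge0$. Thus the matrices $X_{j,t}=\nu z_j(t)z_j(t)^*$ satisfy
\[
0\le X_{j,t}\le\Id,\qquad\sum_t\E_0X_{j,t}\le\Id.
\]
Fix $j$, and let $S$ be the sum of the $X_{j,t}$ over one residue class of $t$ modulo $U$. Given $\F_0$, these terms depend on disjoint sets of slots, and are therefore independent. The matrix Chernoff estimate \cite[Lemmas 3.4 and 5.8]{Tr} states that $\E_0\tr e^S\le\tr e^{(e-1)\E_0S}$. Since $0\le\E_0S\le\Id$, it gives $\E_0\tr(e^S-\Id)\le5\tr\E_0S$. As $(s-K)_+\le e^{-K}(e^s-1)$ for $s\ge0$, we get
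\[
\E_0\tr(S-K\Id)_+\le5n^{-4}\tr\E_0S.
\]
The function $X\mapsto\tr X_+$ is subadditive. Summing over the $U$ classes and over $j$, and dividing by $\nu$, yields $\E_0\mathcal E^\Gamma\le5n^{-4}D$. Because $c\ge n^{-2}$, the excess term in \eqref{eq:rate} has conditional mean at most $CD$. Lemma~\ref{lem:rate} and \eqref{eq:max}, with $|\mathcal G|=1$, now give
\[
\E_0\sum_i\mathcal R_i\le\nu D\log(1+n)+CD\log^5n\,\big(1+c\log(49nD)\big)+\Omega.
\]
Averaging over $\F_0$ proves \eqref{eq:goal}.

\end{document}
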